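\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathfrak b}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}
\newcommand{\uB}{\underline B}
\title[Sharp conditions for area-tilted walks]{Sharp conditions for the scaling limit of random walks with geometric area tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ ordered random walks on $[-N,N]$ above a hard wall, the $i$-th being penalized by $\lambda\bb^{i-1}$ times the area below it, with $\bb>1$. Serio proved convergence to the Brownian ensemble $\mu$ of Caputo, Ioffe and Wachtel when $N\to\infty$ before $n\to\infty$. Hegde, Kim and Serio allowed $n\le N^\delta$ for log-concave increments. We allow $n$ to grow at any rate and the rescaled interval to grow arbitrarily slowly, and we replace log-concavity by a weak regularity condition on the tails. For boundary heights up to order $1/\lambda$ we give a necessary and sufficient condition for convergence to $\mu$, in terms of the time at which a Wulff profile reaches the wall. The right end may be pinned or free. We also show that some regularity is needed: with exponential moments alone, convergence can fail for bounded boundary data and $n=O(\log N)$.
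\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

At low temperature, the $(2+1)$D solid-on-solid (SOS) surface above a hard wall rises to a logarithmic height, and its level lines form a stack of nested loops \cite{CLMST}. Along the flat parts of their limit shape, the loops are modelled by ordered random walks above a wall, with area penalties that grow geometrically down the stack. The number of walks diverges with the size of the system, so the relevant limit is a simultaneous one. For the SOS model itself, 1:2:3 scaling of the level lines was recently proved in \cite{CHKS}.

One area-tilted walk converges to the Ferrari--Spohn diffusion \cite{FS,ISV}, and a fixed number of walks with equal tilts was treated in \cite{IVW}. Caputo, Ioffe and Wachtel \cite{CIW19,CIW2} introduced the Brownian model with geometric tilts and constructed its stationary limit $\mu$. Uniqueness and mixing are studied in \cite{DLZ,CG,GW}. All Gibbs states were classified in \cite{BCG}, where the non-stationary ones arise from parabolically high boundary data.

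The convergence of the random walk model to $\mu$ was posed as a problem in \cite[3.5.3]{CIW2}. Serio \cite{Serio} proved it for increments with exponential moments and bounded boundary data, with $N\to\infty$ first and $n\to\infty$ second. The strongest result so far is due to Hegde, Kim and Serio \cite{HKS}. For bridges with tilt of order $1/N$, they allow $n\le N^\delta$ curves and boundary heights up to $N^{1-\varepsilon}$, where $\delta=\delta(\varepsilon)$ is small. They also treat shorter intervals, of rescaled length $T\ge(\log N)^{1/3+\gamma}$, with rescaled boundary heights up to $T^{2-\kappa}$. Their proof rests on stochastic monotonicity, for which they assume log-concave increments. A fixed number of SOS-type curves above a wedge is analysed in \cite{DLZ26}.

This paper removes the restrictions on $n$ and $T$, finds the exact threshold for the boundary heights, and does not use monotonicity of the discrete ensemble.

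\subsection{Definitions}

Let $p$ be a probability mass function on $\ZZ$ with mean $0$ and variance $\sigma^2>0$. We call $p$ \emph{regular} if there are $\beta_\pm>0$ and $C_0<\infty$ such that
\begin{equation}\label{reg}
p(y+z)\le C_0e^{-\beta_+z}p(y),\qquad p(-y-z)\le C_0e^{-\beta_-z}p(-y)\qquad\text{for all integers }y,z\ge0.
\end{equation}
Equivalently, the hazard rates of both tails are bounded below. The support is then an interval containing $-1,0,1$. Examples are all log-concave $p$, all $p$ whose support is a finite interval, and all $p(x)\asymp(1+|x|)^\alpha e^{-\beta|x|}$. The class is stable under multiplying $p$ by a function bounded away from $0$ and $\infty$, provided the mean remains $0$. Put
\[
\Lambda(\theta)=\log\sum_xe^{\theta x}p(x),\qquad p_\theta(x)=e^{\theta x-\Lambda(\theta)}p(x).
\]
Fix $-\beta_-<\theta_-<0<\theta_+<\beta_+$ and let $\Theta=[\theta_-,\theta_+]$.

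Fix $\bb>1$. For $\lambda>0$ and $n,N\in\mathbb N$, the \emph{line ensemble} is the law $\PP$ on integer paths $X_1\ge\dots\ge X_n\ge0$, indexed by $\{-N,\dots,N\}$, with weights proportional to
\begin{equation}\label{model}
\prod_{i=1}^n\ \exp\Big(-\lambda\bb^{i-1}\sum_{j=-N}^NX_i(j)\Big)\prod_{j=-N}^{N-1}p\big(X_i(j+1)-X_i(j)\big).
\end{equation}
The left end is pinned, $X_i(-N)=u_i$. The right end is either pinned, $X_i(N)=v_i$, or free. We consider only data for which the total weight is positive, and we set $X_{n+1}=0$. The \emph{Gibbs property} is immediate from \eqref{model}: given everything else, a set of consecutive curves on a subinterval has a law of the same form, with the neighbouring curves as floor and ceiling.

We rescale by
\[
H=(\sigma\lambda)^{-1/3},\qquad T=N/H^2,\qquad x_i(r)=\frac{X_i(H^2r)}{\sigma H},
\]
and interpolate linearly. The parameters $\lambda,n,\underline u,\underline v$ depend on $N$, and all limits are taken as $N\to\infty$, possibly along a subsequence. Convergence (u.c.c.) means weak convergence of any finite number of top curves, uniformly on compact sets.

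Given an interval $[s,t]$, a continuous floor $g$ and $\uy,\uz\in\mathbb R^k$, the \emph{Brownian polymer} $\mathbf P^{\uy,\uz}_{s,t;g}$ is the law of $k$ independent Brownian bridges from $\uy$ to $\uz$, reweighted by
\[
\one\{x_1\ge\dots\ge x_k\ge g\}\exp\Big(-\sum_{i=1}^k\bb^{i-1}\int_s^tx_i(r)\,dr\Big).
\]
For a free right end, bridges are replaced by Brownian motions. Degenerate boundary values are defined by monotone limits. By \cite[Theorem 1.5]{CIW2} (see also \cite[Section 2.2]{CG}),
\begin{equation}\label{mu}
\mathbf P^{\underline0,\underline0}_{-K,K;0}\longrightarrow\mu_{n_\infty}\quad\text{(u.c.c.)}\qquad\text{whenever }K\to\infty\text{ and }k\to n_\infty\in\mathbb N\cup\{\infty\}.
\end{equation}
The limits $\mu_{n_\infty}$ are stationary in time, and $\mu=\mu_\infty$.

Finally we define the landing times. Away from the wall, the top curve should follow a translate of the Wulff profile $t\mapsto\lambda^{-1}\Lambda(\lambda t)$. We assume
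\begin{equation}\label{height}
\lambda u_1\le\Lambda(\theta_-),\qquad\lambda v_1\le\Lambda(\theta_+),
\end{equation}
and define $\tau_\pm\ge0$ by
\[
\Lambda(-\lambda\tau_-)=\lambda u_1,\qquad\Lambda(\lambda\tau_+)=\lambda v_1 .
\]
For a free right end we put $\tau_+=0$. If $p$ is log-concave or finitely supported, then $\beta_\pm$ and $\theta_\pm$ can be chosen so that $\Lambda(\theta_\pm)$ is as large as we like. In that case \eqref{height} only says that $u_1,v_1=O(1/\lambda)$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $p$ be regular. Suppose that $\lambda\to0$, $T\to\infty$ and $n\to n_\infty\in\mathbb N\cup\{\infty\}$, at arbitrary rates, and that \eqref{height} holds. The right end may be pinned or free. Then $\ux$ converges (u.c.c.) to $\mu_{n_\infty}$ if and only if
\begin{equation}\label{sharp}
\frac{N-\max(\tau_-,\tau_+)}{H^2}\longrightarrow\infty .
\end{equation}
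\end{theorem}

Nothing is assumed about the boundary values of the lower curves. The walks in \cite{Serio} are strictly ordered and positive. The map $X_i\mapsto X_i+n-i+1$ turns \eqref{model} into that model and moves the $i$-th rescaled curve by $(n-i+1)/(\sigma H)$. (We also count the last site in the area, which changes nothing for bridges.) Theorem \ref{main} therefore gives the exact range of $n$ in that setting.

\begin{corollary}\label{strict}
Let $p$ be regular, $\lambda\to0$, $T\to\infty$ and $n\to\infty$. The strictly ordered ensemble with bounded rescaled boundary data converges (u.c.c.) to $\mu$ if and only if $n=o(H)$.
\end{corollary}

The iterated limit in \cite{Serio} needs only exponential moments. The simultaneous limit is false in that generality.

\begin{theorem}\label{counter}
There is a symmetric kernel $p$ with full support, variance $1$ and all exponential moments finite, with the following property. Along a sequence with $\lambda\to0$, $T\to\infty$ and $n\asymp\log N$, the ensemble with $x_i(-T)=1$ for all $i$ and free right end satisfies $x_1(0)\to\infty$ in probability.
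\end{theorem}

\begin{remark}
If $u_1,v_1=O(H^2)$, then \eqref{sharp} says that $T-\sqrt{2x_1(\pm T)}\to\infty$ at the pinned ends. This matches the Brownian picture of \cite{BCG}. In the 1:2:3 scaling $\lambda=\mathfrak a/N$, with $\pm\mathfrak a\in\Theta$, it says that
\[
N^{-2/3}\Big(\frac{\Lambda(-\mathfrak a)}{\mathfrak a}N-u_1\Big)\to\infty\qquad\text{and}\qquad N^{-2/3}\Big(\frac{\Lambda(\mathfrak a)}{\mathfrak a}N-v_1\Big)\to\infty .
\]
At this scale the threshold depends on the whole law $p$, and not only on its variance.
\end{remark}

\begin{remark}
Theorem \ref{counter} uses nonzero boundary data. We do not know whether \eqref{reg} can be dropped for zero boundary data. Increments with a density and the periodic simple random walk, which are covered in \cite{HKS}, are not treated here, and we do not recover the tail bounds of that paper.
\end{remark}

The proof of Theorem \ref{main} has two discrete inputs. The first is a confinement estimate, Lemma \ref{conf}, which is allowed to lose powers of $\log N$. The second is the following comparison. It holds above an arbitrarily rough floor, and it lets us remove those losses in the Brownian model, where monotonicity is available. From now on
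\[
Q=H^{1/1000}.
\]

\begin{theorem}\label{compare}
Let $p$ be regular and $\lambda\to0$. Let $I=[a,a']\subset[-T,T]$ have endpoints in $H^{-2}\ZZ$ and length between $1$ and $Q$. Let $k\le\min(n,\lceil\log_\bb Q\rceil)$ and $g=x_{k+1}$. Suppose that $\max_Ix_1\le Q^3$ with probability $1-o(1)$. Then there are random times $s\in[a,a+Q^{-3}]$ and $t\in[a'-Q^{-3},a']$, and an event $\mathcal G$ of probability $1-o(1)$, such that
\[
\EE[F]=\EE\Big[\one_{\mathcal G}\,\mathbf P^{\ux(s),\ux(t)}_{s,t;g}[F]\Big]+o(1).
\]
Here $F$ is any $1$-Lipschitz functional of the top $k$ curves on $[a+Q^{-3},a'-Q^{-3}]$ with $|F|\le1$. If the right end is free and $a'=T$, the same holds with $t=T$ and the Brownian polymer with free right end.
\end{theorem}

Several ingredients come from earlier work. Bounding the curves one at a time from the bottom is the scheme of \cite{CIW19,HKS}. Comparisons between high excursions and confined paths were used for one walk in \cite{HV}. Tilting the increments along a Wulff profile is classical; see \cite{DLZ26} for a recent use. Trading an area tilt for a parabola is used in \cite{FS,CIW19,BCG}. Stopping domains and the size-biasing bound on partition functions follow \cite{CH}.

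Section \ref{sec:conv} proves Theorems \ref{main} and \ref{counter}. The two discrete inputs are proved in Sections \ref{sec:conf} and \ref{sec:comp}. Constants $c,C$ depend only on $p,\theta_\pm,\bb$, and $H$ is always assumed large.

\section{Proof of convergence}\label{sec:conv}

\subsection{Preliminaries}

A \emph{profile} is a real function $\phi$ on an integer interval with increments
\[
\phi(j+1)-\phi(j)=\Lambda'(\theta_j),\qquad\theta_j\in\Theta .
\]

\begin{lemma}\label{conf}
Let $p$ be regular, $N\ge H^2$, $\omega=\log(2N+1)$ and $\kappa\in[0,1]$.
\begin{enumerate}
\item[(a)] Let $\phi\ge0$ be a profile on $[-N,N]$ lying above the pinned boundary values. Assume that $\theta_j-\theta_{j-1}\le\lambda-\kappa$ for $|j|<N$. If the right end is free, assume this also for $j=N$, with $\theta_N:=0$. Put $\kappa_i=\kappa+\lambda(\bb^{i-1}-1)$. Then with probability at least $1-N^{-1}$,
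\[
X_i\le\phi+\omega^{11}\big(1+\sqrt N\wedge\kappa_i^{-1/3}\big)\quad\text{on }[-N,N],\text{ for all }i\le n.
\]
\item[(b)] Let $[s,t]\subset[-N,N]$, and condition on $X_1(s)$ and $X_1(t)$. Let $\phi$ be a profile on $[s,t]$ lying below these two values, with $\theta_j-\theta_{j-1}\ge\lambda+\kappa$. Then with conditional probability at least $1-e^{-\omega^2}$,
\[
X_1\ge\phi-\omega^{11}\big(1+\sqrt{t-s}\wedge\kappa^{-1/3}\big)\quad\text{on }[s,t].
\]
\end{enumerate}
\end{lemma}

We use three facts about Brownian polymers. In them the tilt of curve $i$ may be any bounded function $\rho_i(r)\ge0$, and a free end may carry a linear penalty.

\begin{enumerate}
\item[(B1)] The law increases stochastically when the floor, a ceiling or the pinned values are raised, and when the tilts or penalties are lowered \cite[Lemma 1.2]{CIW19}. The same coupling applies with one pinned and one free end; see \cite[Lemma 2.2]{Serio}. In particular, freeing an end that is pinned on the floor raises the law.
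\item[(B2)] Subtracting a $C^1$ function $h$ with bounded $h''$ from the floor and from all curves replaces $\rho_i$ by $\rho_i-h''$. At a free right end $t$ it also adds the penalty $h'(t)x_i(t)$. This is the Cameron--Martin formula.
\item[(B3)] For the polymer on $[-L,L]$ with floor $0$, both ends free and tilts $\mathfrak a\bb^{i-1}$, the mean of $\max_r(x_1(r)-|r|^{1/4})_+$ is bounded uniformly in $L\ge1$ and in the number of curves \cite[Theorem 3.1]{CIW19}.
\end{enumerate}

Write $h_K(r)=\frac12(|r|-K)_+^2$. The next lemma is close to results of \cite{BCG}. We give a short proof because we need to allow a floor and a free end.

\begin{lemma}\label{brown}
Let $K\to\infty$, $\varepsilon\to0$ and $k\to n_\infty$. Consider Brownian polymers with $k$ curves on $[s,t]\supset[-K,K]$, where $|s+t|\le1$ and the right end is pinned or free. Suppose that the floor and the pinned values lie between $0$ and $h_K+\varepsilon$. Then these polymers converge (u.c.c.) to $\mu_{n_\infty}$.
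\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{atK}
x_1(\pm K)\le\tfrac12K^{3/2}\quad\text{with probability tending to }1.
\end{equation}
By (B1) we may raise the floor and the pinned values to $h_K+\varepsilon$. By (B2), the curves $Y_i=x_i-h_K-\varepsilon$ then have floor $0$, zero pinned values and tilts $\bb^{i-1}-\one\{|r|>K\}$. The penalty at a free end is nonnegative, so we may drop it.

Define $\varphi$ by $\varphi(0)=\varphi'(0)=0$ and $\varphi''=\frac12\one_{[-1,1]}$, so that $\varphi(r)=|r|/2+O(1)$. For $i\ge2$ we have $\bb^{i-1}-1\ge(\bb-1)\bb^{i-2}$. Removing the ceiling $Y_1$ therefore shows that $(Y_2,\dots,Y_k)$ is dominated by the polymer in (B3) with $\mathfrak a=\bb-1$. Hence $\Xi=\max(Y_2-\varphi)_+$ is tight; if $k=1$, put $\Xi=0$. Given $Y_2$, raise the floor and the pinned values of $Y_1$ to $\Xi+\varphi$. By (B2) and (B1), $Y_1$ is dominated by $\Xi+\varphi+V$, where $V$ is one curve with floor $0$, zero pinned values and tilt $\frac12\one_{[-1,1]}$.

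The pair $(V(-1),V(1))$ has density proportional to $f_-(y)G(y,z)f_+(z)$ on $(0,\infty)^2$. The kernel $G>0$ does not depend on $s,t$, and dropping the positivity constraint gives $G(y,z)\le Ce^{-(y+z)/2}$. For an outer piece of length $L\ge1$, the factor $f_\pm(y)$ is $ye^{-y^2/2L}$ if its end is pinned, and $\int_0^ye^{-z^2/2L}dz$ if it is free. In both cases $f_\pm(y)\le y$ everywhere and $f_\pm(y)\ge y/2$ on $[0,1]$. So $V(\pm1)$ is tight. Beyond $\pm1$, (B1) dominates $V-V(\pm1)$ by a Brownian excursion or meander, whose second moment at distance $K-1$ is at most $3K$. Thus $x_1(\pm K)=O(K)$ in probability, which proves \eqref{atK}.

Now condition on $\ux(\pm K)$ satisfying \eqref{atK}. On $[-K,K]$ the floor is at most $\varepsilon$, so we may raise the floor and the pinned values to $\varepsilon+\frac12K^{-1/2}r^2$. By (B2) and (B1),
\[
\underline Y^-\preceq\ux\preceq\varepsilon+\tfrac12K^{-1/2}r^2+\underline Y^+ .
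\]
Here $\underline Y^\pm$ have floor $0$ and zero boundary values on $[-K,K]$. The tilts are $\bb^{i-1}$ for $\underline Y^-$ and $(1-K^{-1/2})\bb^{i-1}$ for $\underline Y^+$. By \eqref{mu} and Brownian scaling, both bounds converge to $\mu_{n_\infty}$. Couple the three processes monotonically. Any joint limit of the two bounds is an ordered pair with equal marginals, so its two components coincide. Hence $\ux$ has the same limit.
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency}

Extend $\Lambda|_\Theta$ affinely to a $C^1$ function $\Lambda_*$ on $\mathbb R$, and put
\[
W(t)=\lambda^{-1}\Lambda_*(\lambda t),\qquad W_A(t)=W\big(\operatorname{sgn}(t)(|t|-A)_+\big).
\]
Then $W_A'(t)=\Lambda'(\theta(t))$, where $\theta(\cdot)$ is nondecreasing and $\lambda$-Lipschitz, takes values in $\Theta$, and vanishes at $0$. Taking $\theta_j=\theta(j)$ and comparing a monotone sum with its integral gives a profile $\phi$ with $W_A\le\phi\le W_A+C$. It satisfies the condition on $\theta_j$ in Lemma \ref{conf}(a) with $\kappa=0$. We also have
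\begin{equation}\label{taylor}
\frac{W(H^2r)}{\sigma H}=\frac{r^2}2+O\Big(\frac{|r|^3}H\Big)\qquad\text{for }|r|\le Q.
\end{equation}

Call the boundary data \emph{$K$-low} if the pinned values lie below $W_A$, where $A=KH^2+N^{3/5}$. Under \eqref{height} and \eqref{sharp}, the data are $K$-low for some $K\to\infty$. Indeed, if $N\le H^{3.1}$ then $N^{3/5}=o(H^2)$, and otherwise $\tau_\pm\le CH^3\le N/2$. Decreasing $K$, we may assume $K\le\min(\log H,T/2)$. We prove convergence for every sequence of $K$-low data. The convergence is then uniform in such data, so we may condition on intermediate values.

\smallskip
\emph{Step 1: shortening the interval.} Suppose that $T>Q^{1/2}$, so that $\omega\le C\log T$. Put
\[
N'=\lceil H^2T^{3/4}\rceil,\qquad K'=K-T^{-1/8},\qquad A'=K'H^2+(N')^{3/5}.
\]
Then $A\le N'/2$ and $A-A'\ge H^2T^{-1/8}+\frac12N^{3/5}$. We have $|W'(t)|\ge c\min(\lambda N',1)$ for $|t|\ge N'/2$. Therefore
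\begin{equation}\label{shift}
W_{A'}(\pm N')-W_A(\pm N')\ge c\min\big(HT^{5/8},N^{3/5}\big)\gg\omega^{11}\sqrt N .
\end{equation}
By Lemma \ref{conf}(a), the values at $\pm N'$ are $K'$-low for the interval $[-N',N']$ with probability at least $1-N^{-1}$. Condition on them, and repeat until $T\le Q^{1/2}$. The successive values of $T$ decrease faster than geometrically. So the failure probabilities and the losses in $K$ both sum to $o(1)$. If any step was made, the final $T$ is at least $Q^{3/8}$. We may thus assume $K\le T\le Q^{1/2}$.

\smallskip
\emph{Step 2: the floor and the boundary layers.} Let $k=\min(n,\lceil\log_\bb Q\rceil)$, so that $k\to n_\infty$. If $k<n$, then $\kappa_{k+1}\ge\lambda(Q-1)$. Lemma \ref{conf}(a) and \eqref{taylor} show that, with probability $1-o(1)$,
\begin{equation}\label{floor}
x_1\le Q^3\qquad\text{and}\qquad x_{k+1}\le h_K+o(1)\qquad\text{on }[-T,T].
\end{equation}

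Apply Lemma \ref{conf}(a) again, with $\kappa=\lambda Q$, $\theta_j=\kappa(N-j)$ and $\phi(-N)$ equal to the largest pinned value. This profile is increasing, and its rescaled slope is $O(Q^{3/2})$. Also $\omega^{11}\kappa^{-1/3}=o(H)$. Hence, with probability $1-o(1)$,
\begin{equation}\label{layer}
x_1(r)\le h_K(T)+o(1)\le h_{K-1}(r)+o(1)\qquad\text{for }r\in[-T,-T+Q^{-3}].
\end{equation}
If the right end is pinned, the choice $\theta_j=-\kappa(N+j)$ gives the same bound on $[T-Q^{-3},T]$.

\smallskip
\emph{Step 3: passing to Brownian polymers.} By \eqref{floor}, Theorem \ref{compare} applies with $I=[-T,T]$. By \eqref{floor} and \eqref{layer}, the resulting Brownian polymers satisfy the hypotheses of Lemma \ref{brown}, with $K-1$ in place of $K$, with probability $1-o(1)$. So $\EE[F]\to\mu_{n_\infty}[F]$ for every bounded Lipschitz functional $F$ of finitely many curves on a compact interval. \qed

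\subsection{Proof of Theorem \ref{main}: necessity}

Suppose that $\ux$ converges to $\mu_{n_\infty}$ but \eqref{sharp} fails. Pass to a subsequence, and reverse time if necessary, so that $N-\tau_-\le KH^2$ for a fixed $K\ge1$. With $A=\lceil KH^2\rceil$ we have
\[
X_1(-N)\ge W(A-N),\qquad\lambda(N-A)\le|\theta_-| .
\]
In particular $T\le CH$ and $\omega\le C\log H$.

Suppose that $T>Q^{1/2}$. Apply Lemma \ref{conf}(b) on $[-N,-A]$ with $\kappa=0$, $\theta_j=\lambda(j+A)$ and $W(\cdot+A)-C\le\phi\le W(\cdot+A)$. The computation in \eqref{shift} gives $X_1(-N')\ge W(A'-N')$ with probability $1-o(1)$, where now $A'=A+\lceil H^2T^{-1/8}\rceil$. After a bounded number of such steps (possibly none), \eqref{taylor} gives a deterministic $T_*\le Q^{1/2}$ with $T_*\to\infty$ such that
\[
x_1(-T_*)\ge y:=\tfrac12(T_*-K-1)^2\qquad\text{with probability }1-o(1).
\]

For $a\in[-T_*,0]\cap H^{-2}\ZZ$, put $y_a=\min(x_1(a),Q^3)$ and
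\[
P_a(r)=y_a\frac{T_*-r}{T_*-a}-\frac{1+Q}2(r-a)(T_*-r).
\]
Let $\theta_j$ be $\sigma^{-2}$ times the increments of $j\mapsto\sigma HP_a(j/H^2)$. Then $\theta_j-\theta_{j-1}=\lambda+\lambda Q$ and $\theta_j=O(Q^3/H)$. Since $\Lambda'(\theta)=\sigma^2\theta+O(\theta^2)$, there is a profile with these $\theta_j$ that lies below $\sigma HP_a(\cdot/H^2)$ and within $O(Q^7)$ of it. Apply Lemma \ref{conf}(b) with $\kappa=\lambda Q$, and take a union bound over $a$. With probability $1-o(1)$,
\[
x_1\ge P_a-o(1)\quad\text{on }[a,T_*],\text{ for all such }a.
\]
This has two consequences. First, $x_1(0)\ge y_a/2-Q^2-o(1)$ for all $a$. As $x_1(0)$ is tight, it follows that $x_1\le Q^3$ on $[-T_*,0]$ with probability $1-o(1)$. Second, taking $a=-T_*$ gives $x_1\ge y-o(1)$ on $[-T_*,-T_*+Q^{-3}]$.

Apply Theorem \ref{compare} with $k=1$ and $I=[-T_*,0]$. Removing the floor lowers the resulting Brownian polymer and makes it Gaussian. For fixed $M>0$, its mean at time $-M$ is then at least
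\[
(y-o(1))\frac{t+M}{t-s}-\frac12(-M-s)(t+M)=\frac M2(M-2K-2)+o(1).
\]
For $M\ge4K+5$ this exceeds $M^2/4$. Hence $F_M=\min(1,4x_1(-M)_+/M^2)$ satisfies $\mu_{n_\infty}[F_M]\ge1/2$. But stationarity implies $\mu_{n_\infty}[F_M]\to0$ as $M\to\infty$, a contradiction. \qed

\subsection{Proof of Theorem \ref{counter}}

Let $U_1$ be a large integer, $U_{j+1}=\lceil e^{U_j}\rceil$ and $M_j=\lfloor U_j^{3/2}\rfloor$. For $|x|\ge3$ put
\[
p(x)=\begin{cases}e^{-U_j^2}&\text{if }|x|\in\{M_j,M_j+U_j\}\text{ for some }j,\\ \exp(-e^{|x|})&\text{otherwise.}\end{cases}
\]
Choose positive symmetric masses on $\{-2,\dots,2\}$ so that $p$ has total mass $1$ and variance $1$. All exponential moments are finite. Write $U=U_j$ and $M=M_j$, and take
\[
\lambda=U^{-3},\qquad N=\lfloor U^{2.1}\rfloor,\qquad n=1+\lceil6\log_\bb U\rceil,\qquad u_1=\dots=u_n=U.
\]
Then $H=U$, and the tilt of the bottom curve lies in $[U^3,\bb U^3]$.

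Consider the configuration in which every curve jumps up by $M$, jumps down by $M+U$, and then stays at $0$. It shows that the total weight is at least $\exp(-CU^{9/2})$. Suppose that $X_n<M$ during the first $U$ steps. If one of these steps is larger than $\log^2U$ in absolute value, it has mass $\exp(-e^{|x|})$, and all such configurations together weigh at most $CU\exp(-e^{\log^2U})$. Otherwise $X_n\ge U/2$ at the first $U/(2\log^2U)$ sites, and the weight is at most $\exp(-U^5/(4\log^2U))$. Both bounds are negligible compared with the total weight. So, with probability $1-o(1)$, the first time $s$ with $X_n(s)\ge M$ satisfies $s\le-N+U$.

Condition on $X_2,\dots,X_n$ and on $X_1$ up to time $s$. The later increments of $X_1$ are independent with laws $p_{-\lambda(N-j)}$, conditioned on the event $\{X_1\ge X_2\}$. This event is increasing in the increments. By Harris' inequality, the conditioning can only raise the probability that $X_1(0)\ge M/2$. Without the conditioning, $X_1(0)$ has mean at least $M-C\lambda N^2\ge M-CU^{1.2}$ and variance at most $CU^{2.1}$. So $X_1(0)\ge M/2$ with probability $1-o(1)$. Since $M/H\to\infty$, the theorem follows. \qed

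\section{Confinement without monotonicity}\label{sec:conf}

\subsection{Random walk estimates}

Fix $\varepsilon_0>0$ so that $[\Lambda'(\theta_-)-\varepsilon_0,\Lambda'(\theta_+)+\varepsilon_0]$ lies in the convex hull of the support of $p$. Let $J$ be the set of integers at distance less than $1$ from this interval. Then $J$ is a finite subset of the support and contains $0$. By \eqref{reg}, uniformly in $\theta\in\Theta$ and $z\ge0$, we have $p_\theta\ge c$ on $J$ and
\begin{equation}\label{over}
p_\theta(y+z)\le Ce^{-cz}p_\theta(y)\ \text{ if }y\ge\min J,\qquad p_\theta(y-z)\le Ce^{-cz}p_\theta(y)\ \text{ if }y\le\max J.
\end{equation}

Let $S$ start at $0$ and have independent increments with laws $p_{\theta_j}$, where the $\theta_j$ lie in a small fixed neighbourhood of $\Theta$. Put $\bar S=S-\EE S$ and $V_m=\operatorname{Var}S_m\asymp m$. These laws have uniform exponential moments and give mass at least $c$ to both $0$ and $1$. Bernstein's maximal inequality and the local limit theorem \cite[Chapter VII]{Petrov} therefore hold uniformly:
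\begin{gather}
\PP\Big(\max_{j\le m}|\bar S_j|\ge y\Big)\le2\exp\big(-c\min(y,y^2/m)\big),\label{bern}\\
\PP(S_m=y)=(2\pi V_m)^{-1/2}e^{-(y-\EE S_m)^2/2V_m}+O(1/m),\qquad y\in\ZZ.\label{llt}
\end{gather}
If all $\theta_j=0$, then tilting to mean $d/m$ and applying \eqref{llt} gives, for integers $|d|\le m^{2/3}$,
\begin{equation}\label{moderate}
\PP(S_m=d)=(2\pi\sigma^2m)^{-1/2}e^{-d^2/2\sigma^2m}\exp\big(O(m^{-1/2}+|d|^3/m^2)\big).
\end{equation}

\begin{lemma}\label{block}
There is $c_0>0$ with the following property. Let $\omega$ be large, $\omega^2\le m\le e^\omega$ and $\theta_j\in\Theta$. Let $|d|\le c_0m$ with $\EE S_m+d\in\ZZ$. Then there is a monotone sequence $0=\pi_0,\dots,\pi_m=d$, which is linear if the $\theta_j$ are all equal, such that
\[
\PP\Big(\bar S_m=d,\ \max_{j\le m}|\bar S_j-\pi_j|\le\omega\sqrt m\Big)\ge\exp(-\omega-Cd^2/m).
\]
\end{lemma}

\begin{proof}
Choose $\vartheta$ so that replacing each $\theta_j$ by $\theta_j+\vartheta$ shifts $\EE S_m$ by $d$. Then $|\vartheta|\le C|d|/m$. Let $\pi_j$ be the shift of $\EE S_j$. By \eqref{bern} and \eqref{llt}, the event has probability at least $cm^{-1/2}-2e^{-c\omega^2}\ge e^{-\omega}$ under the new law. On the event, the density of the old law with respect to the new one is
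\[
\exp\Big(-\vartheta S_m+\sum_j\big(\Lambda(\theta_j+\vartheta)-\Lambda(\theta_j)\big)\Big)\ge e^{-\vartheta d},
\]
by convexity of $\Lambda$.
\end{proof}

We apply Lemma \ref{block} on the blocks of a Whitney partition. Given a large integer $m_0$ and integers $m\ge m_0$, $\ell\ge4m_0$, put
\[
w(j)=\min(j,\ell-j,m).
\]
Cut $[m_0,\ell-m_0]$ from left to right, giving the block that starts at $j$ the length $\lfloor w(j)/8\rfloor$, and merge the leftover piece into the last block. Since $w$ is $1$-Lipschitz, a block of length $m'$ satisfies
\begin{equation}\label{whitney}
w/12\le m'\le w\quad\text{throughout the block.}
\end{equation}
In particular there are at most $C(\log\ell+\ell/m)$ blocks.

\subsection{One curve between two obstacles}

The next lemma replaces stochastic monotonicity. The point is that the ceiling is arbitrary.

\begin{lemma}\label{single}
Let $\omega$ be large. Let $\phi$ be a profile on an interval of length $L\le e^\omega-1$, and put $\Phi=\lceil\phi\rceil$. Let $X$ have a law proportional to
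\[
\one\{g\le X\le f\}\,\exp\Big(-\sum_j\alpha_jX(j)\Big)\prod_jp_{\theta_j}\big(X(j+1)-X(j)\big),
\]
with left end pinned and right end pinned or free. The obstacles $g,f$ may be infinite. Assume that $g$ and the pinned values lie below $\Phi$, and that $\alpha_j\ge\kappa\ge0$ at all unpinned sites. Then:
\begin{enumerate}
\item[(a)] with probability at least $1-e^{-\omega^2}$, we have $X\le\Phi+\omega^9(1+\sqrt L\wedge\kappa^{-1/3})$ everywhere;
\item[(b)] if $\kappa\ge\omega^2$, then with probability at least $1-e^{-\kappa/2}$, we have $X\le\Phi$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\ge0$ be an integer and $\rho=\Phi+D$. An \emph{excursion} is a maximal interval of sites on which $X>\rho$. Fix an interval of unpinned sites and relabel it as $\{0,\dots,\ell\}$. Condition on $X$ outside it, and suppose that it has positive conditional probability of being an excursion. Then $f>\rho$ on the interval. Hence \emph{every} path with values in $[\Phi,\rho]$ on the interval respects both obstacles.

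Normalize the area factor as $\exp(-\sum_{j=0}^\ell\alpha_j(X(j)-\rho(j)))$, and put
\[
q=p_{\theta_{-1}}\big(\rho(0)-X(-1)\big)\,p_{\theta_\ell}\big(X(\ell+1)-\rho(\ell)\big).
\]
The second factor is omitted if $\ell$ is the free end. The increments of $\rho$ lie in $J$, and $X\le\rho$ at $-1$ and $\ell+1$. So the first argument in $q$ is at least $\min J$, and the second is at most $\max J$. By \eqref{over}, the entry and exit steps of an excursion with $X(0)=\rho(0)+z$ together have weight at most $Cqe^{-cz}$. In particular $q>0$.

\smallskip
\emph{Proof of} (b). Take $D=0$. The excursions on this interval have total weight at most $Cqe^{-\kappa(\ell+1)}$. The single path $\Phi$ has weight at least $qe^{-C\ell}$. The conditional probability of an excursion is at most the ratio of the two. Summing over $\ell$ and over the at most $e^\omega$ positions of the interval gives (b).

\smallskip
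\emph{Proof of} (a). Put
\[
m_0=\lceil\omega^4\rceil,\qquad m=m_0\vee\big\lceil L\wedge(\omega^2/\kappa)^{2/3}\big\rceil,\qquad D=\lceil4\omega\sqrt m\rceil,\qquad R=\omega^5\sqrt m .
\]
Then $D+R\le\omega^9(1+\sqrt L\wedge\kappa^{-1/3})$. Moreover, either $m\ge L$ or $\kappa m^{3/2}\ge\omega^2$. By \eqref{bern}, the excursions on our interval that somewhere exceed $\rho+R$ have total weight at most
\begin{equation}\label{old}
Cq\sum_{z\ge1}e^{-cz}\,\PP\Big(\max_{j\le\ell}\bar S_j>R-z-1\Big)\le Cq\exp\big(-c\min(R,R^2/\ell)\big).
\end{equation}
We claim that the paths from $\rho(0)$ to $\rho(\ell)$ with values in $[\Phi,\rho]$ have total weight at least
\begin{equation}\label{new}
q\exp(-C\omega^4+\ell/m).
\end{equation}
Since $\ell/m+cR^2/\ell\ge2\sqrt c\,\omega^5$, the ratio of \eqref{old} to \eqref{new} is at most $e^{-c\omega^5}$. A union bound over the at most $e^{2\omega}$ intervals then proves (a).

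It remains to prove \eqref{new}. If $\ell<4m_0$, the single path $\rho$ suffices. Otherwise we use the Whitney partition. On the first and last $m_0$ steps, let $X$ follow
\[
\big\lceil\phi+D-3\omega w/\sqrt{m_0}\big\rceil .
\]
This path lies in $[\Phi,\rho]$. Its increments lie in $J$ because $3\omega/\sqrt{m_0}\le\varepsilon_0$, so its probability is at least $e^{-C\omega^4}$. At the endpoints of the blocks, require $X=\lceil\phi+D-3\omega\sqrt w\rceil$. On a block of length $m'$ this prescribes a centred displacement $d$ with $|d|\le3\omega\sqrt{m'}+1\le c_0m'$. Require the event of Lemma \ref{block} on each block. Each such event has probability at least $e^{-C\omega^2}$.

Let $w_*$ be the minimum of $w$ on a block, so that $m'\le w_*\le m$ by \eqref{whitney}. On that block,
\[
\phi\le\phi+D-4\omega\sqrt m\le X\le\phi+D-3\omega\sqrt{w_*}+1+\omega\sqrt{m'}\le\rho-\omega\sqrt{w_*}.
\]
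Thus all these paths stay in $[\Phi,\rho]$, and their area factor is at least $1$. Their total probability is at least $\exp(-C\omega^4-C\omega^2\ell/m)$. If $m\ge L$, this proves \eqref{new}. Otherwise, note that $w_*=m$ at all sites at distance at least $2m$ from both ends. The area factor is therefore at least
\[
\exp\big(\kappa\omega\sqrt m\,(\ell-4m)\big)\vee1\ge\exp\big(\omega^3(\ell/m-4)\big),
\]
and \eqref{new} follows again.
\end{proof}

\subsection{Proof of Lemma \ref{conf}}

Summation by parts shows that, up to a factor that does not depend on the unpinned values,
\[
e^{-\lambda'\sum_jX(j)}\prod_jp\big(X(j+1)-X(j)\big)\ \propto\ e^{-\sum_j\alpha_jX(j)}\prod_jp_{\theta_j}\big(X(j+1)-X(j)\big),
\]
where $\alpha_j=\lambda'-(\theta_j-\theta_{j-1})$, with $\theta_N=0$ at a free end.

For (a), take $\lambda'=\lambda\bb^{i-1}$. Given the other curves, $X_i$ has a law as in Lemma \ref{single}, with floor $X_{i+1}$, ceiling $X_{i-1}$ (where $X_0=\infty$) and $\alpha_j\ge\kappa_i$. Put
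\[
\Delta_i=\begin{cases}\big\lceil\omega^9(1+\sqrt{2N}\wedge\kappa_i^{-1/3})\big\rceil&\text{if }\kappa_i<\omega^2,\\0&\text{otherwise,}\end{cases}\qquad R_i=\sum_{l=i}^n\Delta_l,\qquad R_{n+1}=0.
\]
Apply Lemma \ref{single} with the profile $\phi+R_{i+1}$. The probability that $X_{i+1}\le\Phi+R_{i+1}$ holds everywhere while $X_i\le\Phi+R_i$ fails is at most $e^{-\omega^2}$ if $\kappa_i<\omega^2$, and at most $e^{-\kappa_i/2}$ otherwise.

Since $\lambda\ge cN^{-3/2}$, at most $C\omega$ indices have $\kappa_i<\omega^2$. For the others, $\kappa_{i+1}-\kappa_i\ge1$. So the failure probabilities sum to at most $Ce^{-\omega^2/2}\le N^{-1}$, whatever the value of $n$. Finally, $\Delta_i$ is nonincreasing in $i$, so $R_i\le C\omega\Delta_i$. This proves (a).

For (b), condition also on $X_2$. Apply Lemma \ref{single}(a) to $-X_1$, with the regular kernel $p(-\,\cdot)$, the profile $-\phi$, floor $-\infty$ and ceiling $-X_2$. The coefficients are now $\theta_j-\theta_{j-1}-\lambda\ge\kappa$. \qed

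\section{Comparison with Brownian polymers}\label{sec:comp}

In this section $\ux=(x_1,\dots,x_k)$ and $g=x_{k+1}$. A \emph{lattice time} is an element of $H^{-2}\ZZ$. We use $k\le C\log H$ and $\bb^k\le\bb Q$ throughout, and we put
\[
\gamma=Q^{-15},\qquad\delta=Q^{-50},\qquad\eta=H^{-1/5}.
\]
For lattice times $s<t$, let
\[
\Psi_{s,t}=\one\{x_1\ge\dots\ge x_k\ge g\text{ on }[s,t]\}\exp\Big(-H^{-2}\sum_{i=1}^k\bb^{i-1}\sum_{r\in(s,t]\cap H^{-2}\ZZ}x_i(r)\Big)\le1 .
\]
By the Gibbs property, $\Psi_{s,t}$ is the weight of the top $k$ curves relative to independent rescaled bridges, or walks if $t$ is the free end. Let $\zeta_{s,t}$ be its mean under that reference law. It is a function of $g$ and of the pinned values.

\subsection{Reduction to separated boundary data}

Call a time $r$ \emph{left-separated} if the $k$ gaps
\[
x_1(r)-x_2(r),\quad\dots,\quad x_{k-1}(r)-x_k(r),\quad x_k(r)-\max_{[r,r+\delta]}g
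\]
are all at least $4\gamma$. Define \emph{right-separated} times in the same way, using $[r-\delta,r]$.

\begin{lemma}\label{sep}
Under the hypotheses of Theorem \ref{compare}, the following holds with probability $1-o(1)$. There are a left-separated lattice time $s\in[a,a+Q^{-3}]$ and a right-separated lattice time $t\in[a'-Q^{-3},a']$ with
\begin{equation}\label{zeta}
\zeta_{s,t}\ge\exp(-2Q^{18}).
\end{equation}
In the free case we instead take $t=T$. The event $\{s=s',t=t'\}$ depends only on $g$, on $\ux$ up to time $s'$, and, in the pinned case, on $\ux$ from time $t'$ on.
\end{lemma}

\begin{proof}
\emph{Step 1: entry times determined by the floor.} Condition on $g$, with $0\le g\le Q^3$ on $I$. Let $s_0$ be a lattice time in $I$ that maximizes $g(r)-Q^7r$, and let $t_0$ be one that maximizes $g(r)+Q^7r$. Then $s_0\le a+Q^{-4}$ and $t_0\ge a'-Q^{-4}$. Condition also on $\uy=\ux(s_0)$ and $\uz=\ux(t_0)$, with $y_1,z_1\le Q^3$. On $[s_0,t_0]$ we have
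\begin{equation}\label{cone}
g(r)\le y_k+Q^7(r-s_0),\qquad g(r)\le z_k+Q^7(t_0-r).
\end{equation}
Let $P$ be the law of $k$ independent rescaled walks started from $\uy$ at time $s_0$, and put $Z=P[\Psi_{s_0,t_0};\ux(t_0)=\uz]$. In the free case, take $t_0=T$, do not condition on $\ux(t_0)$, and put $Z=P[\Psi_{s_0,t_0}]$. In both cases, every event $\mathcal E$ has conditional probability at most $P(\mathcal E)/Z$.

\smallskip
\emph{Step 2: we show that $Z\ge\exp(-Q^{18})$.} In the free case we bound $Z$ from below by imposing the terminal values $z_i=\lceil\sigma HQ^3\rceil/(\sigma H)$, for which \eqref{cone} holds. We work in the original units, on $\{0,\dots,\ell\}$ with $\ell=H^2(t_0-s_0)\in[H^2/2,QH^2]$. Let $L_i$ be the linear function from $\sigma Hy_i$ to $\sigma Hz_i$; its slope is $O(Q^3/H)$. Use the Whitney partition with $m_0=\lceil Q^{17}\rceil$ and $m=\ell$, and put $\omega=\log(QH^2)$. By \eqref{cone}, the floor satisfies
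\begin{equation}\label{floorbound}
X_{k+1}\le L_k+CQ^7w/H\le L_k+CQ^{15/2}\sqrt w .
\end{equation}

On the first and last $m_0$ steps, let $X_i$ follow
\[
\big\lceil L_i+(k-i+1)Q^8w/\sqrt{m_0}\big\rceil .
\]
These paths are ordered, lie above the floor, and have steps in $\{-1,0,1\}$. Their probability is at least $\exp(-CkQ^{17})$. At the endpoints of the blocks, require $X_i=\lceil L_i+(k-i+1)Q^8\sqrt w\rceil$. On a block of length $m'$ the displacement satisfies $|d|\le CkQ^8\sqrt{m'}\le c_0m'$. Require the event of Lemma \ref{block}, with $\theta_j=0$, for each curve on each of the $O(\log H)$ blocks. This has probability at least $\exp(-Ck^3Q^{16}\log H)$.

On a block where $w$ has minimum $w_*$, we have $w\le2w_*$. Each curve stays within $\omega\sqrt{w_*}+1$ of the linear interpolation of its unrounded targets. Consecutive interpolations differ by at least $Q^8\sqrt{w_*}$, and the lowest one exceeds $L_k$ by at least that amount. So the curves are ordered, and by \eqref{floorbound} they lie above the floor. Their rescaled heights are at most $Q^9$, so $\Psi_{s_0,t_0}\ge\exp(-CQ^{11})$. Multiplying the three bounds gives $Z\ge\exp(-Q^{18})$.

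\smallskip
\emph{Step 3: separation.} By \eqref{bern}, the $P$-probability that some curve oscillates by more than $\gamma$ on some interval of length $\delta$ is at most $\exp(-cQ^{20})$. Suppose that there is no such oscillation and that $\Psi_{s_0,t_0}>0$. Then $x_k(r)\ge\max_{[r,r+\delta]}g-\gamma$ for $r\in[s_0,t_0-\delta]$. So at each such time that is not left-separated, one of the $k$ gaps lies in $[-\gamma,4\gamma]$.

Take a grid of $\lfloor Q^{25}/2\rfloor$ lattice times in $(s_0,s_0+Q^{-4}]$, with spacing $H^{-2}\lceil H^2Q^{-29}\rceil$. By \eqref{llt}, given the walks up to one grid time, the $P$-probability that some gap lies in $[-\gamma,4\gamma]$ at the next is at most
\[
Ck\gamma Q^{29/2}=CkQ^{-1/2}\le e^{-1}.
\]
So the $P$-probability that this happens at all grid times is at most $\exp(-Q^{24})$. By Step 2, a left-separated grid time exists with conditional probability $1-o(1)$. Let $s$ be the first one. In the pinned case, let $t$ be the last right-separated time of the corresponding grid in $[t_0-Q^{-4},t_0)$, which exists with probability $1-o(1)$ for the same reason. These times have the stated measurability.

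Finally, fix possible values $s',t'$ of $s,t$. Since $\Psi_{s_0,t_0}\le\Psi_{s',t'}$, the conditional probability that $\zeta_{s',t'}\le\epsilon$ is at most
\[
Z^{-1}P\big[\Psi_{s',t'};\,\zeta_{s',t'}\le\epsilon\big]\le\epsilon/Z .
\]
Take $\epsilon=\exp(-2Q^{18})$ and sum over the at most $Q^{50}$ pairs $(s',t')$. This gives \eqref{zeta}.
\end{proof}

\subsection{Proof of Theorem \ref{compare}}

Let $\mathcal G$ be the event that the conclusion of Lemma \ref{sep} holds and that the pinned values at $s,t$ are at most $Q^3$. Condition on $s$, $t$, $g$ and these values. The top $k$ curves on $[s,t]$ then have the law of independent rescaled bridges (or walks), reweighted by $\Psi_{s,t}$. From now on $\ux$ denotes these independent bridges, $\uB$ denotes their Brownian counterparts, and $E$ denotes expectation for either. We write
\[
U\lesssim V\qquad\text{if}\qquad U\le(1+o(1))V+Ce^{-Q^{19}},
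\]
uniformly in the conditioning. For a functional $G$, let $G^\eta(f)=\sup\{G(f'):\|f'-f\|_\infty<\eta\}$.

\begin{lemma}\label{skeleton}
If $0\le G\le C$ is measurable, then $E[G(\ux)]\lesssim E[G^\eta(\uB)]$ and $E[G(\uB)]\lesssim E[G^\eta(\ux)]$.
\end{lemma}

\begin{proof}
Work in the original units. Cut the interval into at most $QH^{1/2}$ pieces with lengths between $H^{3/2}$ and $2H^{3/2}$. The \emph{skeleton} of a path is the list of its values at the cut points, rounded to the nearest integers. Call a path \emph{good} if each curve oscillates by at most $D=Q^{10}H^{3/4}$ on each piece.

Both processes are good except with probability $\exp(-cQ^{20})$. For $\uB$ this is a Gaussian estimate. For $\ux$ it follows from \eqref{bern}, because by \eqref{moderate} the event that pins the right end has probability at least $\exp(-Q^7)$.

Fix a skeleton whose increments are at most $D+1$ in absolute value. By \eqref{moderate}, each of its transition probabilities equals the corresponding Gaussian density up to a factor $1+O(Q^{30}H^{-3/4})$. The same is true if the argument of the density is moved by $O(1)$. There are at most $kQH^{1/2}$ such factors, and $kQ^{31}H^{-1/4}\to0$. For bridges, the two normalizing constants also agree up to a factor $1+o(1)$, again by \eqref{moderate}. So the two processes have this skeleton with the same probability, up to a factor $1+o(1)$.

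Two good paths with the same skeleton are at rescaled distance at most $CD/H<\eta$. So the value of $G$ at one of them is at most the value of $G^\eta$ at the other. Summing over skeletons gives both inequalities.
\end{proof}

Replace $F$ by $F+2$, so that $1\le F\le3$. For $|\alpha|\le2\eta$, let $\Omega_\alpha$ be the set of paths $f$ for which the gaps $f_1-f_2,\dots,f_{k-1}-f_k$ and $f_k-g$ are at least $\alpha$ throughout $[s,t]$. Put
\[
G_\alpha(f)=F(f)\,\one_{\Omega_\alpha}(f)\exp\Big(-\sum_{i=1}^k\bb^{i-1}\int_s^tf_i(r)\,dr\Big).
\]
These functionals are uniformly bounded. Moving each curve by at most $4k\eta$ changes $F$ and the exponential by a factor $1+o(1)$, because $k\eta Q^2\to0$. Hence $G_0^\eta\le(1+o(1))G_{-2\eta}$ and $G_{2\eta}^\eta\le(1+o(1))G_0$. Lemma \ref{skeleton} gives
\begin{equation}\label{sandwich}
E[G_{2\eta}(\uB)]\lesssim E[G_0(\ux)]\lesssim E[G_{-2\eta}(\uB)].
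\end{equation}

We close the gap in \eqref{sandwich} by a shift. Let $\chi$ vanish at the pinned ends, equal $1$ at distance at least $\delta$ from them, and be linear in between. Put $\psi_i=4(k-i+1)\eta\chi$. Let $\mathcal R$ be the event that, within distance $\delta$ of each pinned end, every $B_i$ stays within $\gamma$ of its end value. Its complement has probability at most $\exp(-cQ^{20})$.

On $\mathcal R$, separation implies that all gaps are at least $2\gamma\ge2\eta$ within distance $\delta$ of the pinned ends. Adding $\psi$ decreases no gap, and it increases every gap by $4\eta$ at the remaining times. So $\uB\in\Omega_{-2\eta}$ and $\mathcal R$ together imply $\uB+\psi\in\Omega_{2\eta}$. Therefore
\[
E[G_{-2\eta}(\uB)]\lesssim E[G_{2\eta}(\uB+\psi)]=E\big[G_{2\eta}(\uB)\,e^{\mathcal N-v/2}\big].
\]
The equality is the Cameron--Martin formula, in which $\mathcal N$ is a centred Gaussian variable of variance
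\[
v=\sum_i\int_s^t(\psi_i')^2\le Ck^3\eta^2/\delta\le H^{-1/3}.
\]
We have $\mathcal N\le H^{-1/12}$ except with probability $\exp(-H^{1/6}/2)$. By Cauchy--Schwarz, the exceptional event contributes at most $Ce^{-Q^{19}}$. Thus $E[G_{-2\eta}(\uB)]\lesssim E[G_{2\eta}(\uB)]$. Combining this with \eqref{sandwich} and $G_{2\eta}\le G_0\le G_{-2\eta}$, we get
\begin{equation}\label{equal}
E[G_0(\ux)]\lesssim E[G_0(\uB)]\lesssim E[G_0(\ux)].
\end{equation}

The area in $\Psi_{s,t}$ differs from the area in $G_0(\ux)$ by $\frac12H^{-2}\sum_i\bb^{i-1}(x_i(t)-x_i(s))$. This is $o(1)$ for a pinned end. For a free end it is $o(1)$ outside an event of probability at most $e^{-Q^{19}}$, by \eqref{bern}. So \eqref{equal} holds with $E[F\Psi_{s,t}]$ in place of $E[G_0(\ux)]$. By \eqref{zeta}, $E[F\Psi_{s,t}]\ge\exp(-2Q^{18})$, which makes the additive errors negligible. Hence
\[
E[F\Psi_{s,t}]=(1+o(1))\,E[G_0(\uB)].
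\]
Divide this by the same identity for $F=1$. On $\mathcal G$, the conditional expectation of $F$ therefore differs from its expectation under the Brownian polymer by $o(1)$, uniformly. Averaging over the conditioning proves the theorem. \qed

\end{document}
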